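\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\begin{document}

\begin{center}
{\Large Lax Pairs and Coverings of All Members of the Generalized Modified Camassa--Holm Family}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Lax pairs and pseudopotentials of the generalized modified Camassa--Holm (GMCH) equation
$$m_t+\big((u^2-u_x^2)^n m\big)_x=0,\qquad m=u-u_{xx},$$
for every real $n\neq0,1$. The power may be replaced by any non-affine analytic function of $u^2-u_x^2$. Every zero-curvature representation, of any differential order and any matrix size, is locally gauge equivalent to an abelian one built from three known conservation laws. The same holds for every nonlinear covering of finite rank. Hence the modified Camassa--Holm equation, $n=1$, is the only nonlinear member of the family with a non-abelian Lax pair. This contradicts an earlier conclusion, drawn from the Painlev\'e Test, that all members are integrable. Finally we exhibit the movable branch points which that test missed.
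\end{abstract}

\section{Introduction}

Many wave phenomena in physics and engineering are modelled by nonlinear partial differential equations, and a few of these models can be solved exactly. The classical example is the Korteweg--de Vries equation for shallow water waves. Later examples, which admit peaked waves, are the Camassa--Holm equation \cite{CH} and the modified Camassa--Holm (MCH) equation \cite{Fuchs,OR,Schiff,Qiao}. Each of them has a Lax pair, that is, it is the compatibility condition of a linear system containing a spectral parameter.

Lie symmetries and the Painlev\'e Test help to detect such equations. It is harder to prove that an equation has no Lax pair, because neither the size of the matrices nor the order of the derivatives in them is known in advance. The method of Wahlquist and Estabrook \cite{WE} fixes the order, and that of Marvan \cite{Marvan} fixes the Lie algebra. Igonin and Manno \cite{IM} removed both restrictions for evolution equations. Equations of Camassa--Holm type are not of evolutionary form.

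Our purpose is to settle this question for the GMCH equation
\begin{equation}\label{gmch}
u_t-u_{xxt}+2nu_x(u^2-u_x^2)^{n-1}(u-u_{xx})^2+(u^2-u_x^2)^n(u_x-u_{xxx})=0 .
\end{equation}
For $n=1$ it is the MCH equation. Anco and Recio \cite{AR} introduced the family and gave its Hamiltonian structure and three conservation laws. Its peakons are orbitally stable \cite{GLLQ}. Krishnakumar, Durga Devi, Srinivasan and Leach \cite{KDSL} computed its point symmetries and found that its travelling waves reduce to a linearizable equation. They concluded from the Painlev\'e Test that every member is integrable. Other work points the opposite way. Novikov's classification \cite{Novikov} covers quadratic and cubic nonlinearities, and Hay, Hone, Novikov and Wang \cite{HHNW} excluded homogeneous scalar peakon equations of higher degree by a perturbative test. Both results concern commuting flows. To our knowledge no earlier result excludes a Lax pair for \eqref{gmch}.

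In Section 2 we classify all zero-curvature representations and all coverings of finite rank \cite{KV}, with no bound on order or dimension (Theorem \ref{main}). The proof borrows several ideas. The reciprocal transformation is the one known for MCH \cite{HW,BHSS}. The mixed components of our curvature play the part of Marvan's characteristic element. That dependence on high derivatives should be central is suggested by \cite{IM}, and the comparison of leading coefficients follows the symmetry approach of Zhiber and Shabat \cite{ZS}. In Section 3 we re-examine the Painlev\'e Test.

\section{Algebraic properties of the members of the GMCH family}

\subsection{Reduction, conservation laws and the main result}

Let $f$ be real analytic on an interval and let $F'=f$. We consider
\begin{equation}\label{feq}
m_t+(f(Q)m)_x=0,\qquad m=u-u_{xx},\qquad Q=u^2-u_x^2 .
\end{equation}
Since $Q_x=2u_xm$, the choice $f=Q^n$ gives \eqref{gmch}.

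A travelling wave $u=P(r)$, $r=x-ct$, satisfies $((f(Q)-c)m)'=0$. Put $P=p$, $P'=W(p)$ and $Y=F(Q)-cQ$, where $Q=p^2-W^2$. Then $dY/dp=2(f(Q)-c)m$, and the equation becomes
\begin{equation}\label{lin}
d^2Y/dp^2=0 .
\end{equation}
This explains the eight symmetries found in \cite{KDSL}. They are present for every $f$, so they do not indicate integrability.

A \emph{local function} is a smooth function of $x$, $t$ and finitely many derivatives of $u$, restricted to \eqref{feq}. Let $\mathfrak g$ be either a matrix Lie algebra, real or complex, or the algebra of smooth vector fields on an open set of $\mathbb R^N$. A \emph{zero-curvature representation} (ZCR) is a form $\omega=X\,dx+T\,dt$ with $\mathfrak g$-valued local coefficients such that
$$D_xT-D_tX+[X,T]=0 .$$
For matrices this is the compatibility condition of $\Psi_x=-X\Psi$, $\Psi_t=-T\Psi$. A gauge transformation multiplies $\Psi$ by a local function with values in the corresponding group. For vector fields it is the compatibility condition of $s_x=X$, $s_t=T$ for pseudopotentials $s\in\mathbb R^N$, and is called a \emph{covering of rank $N$}. A gauge transformation is then an invertible change of $s$ depending on the jet variables. A matrix ZCR gives a covering through the injective homomorphism $X\mapsto-(X\Psi)\cdot\partial_\Psi$. A scalar ZCR is a conservation law.

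We work where $m\ne0$. Adjoin the potential $y$ of the conservation law $\omega_0=m\,dx-fm\,dt$, and put $\tau=t$. The total derivatives $D_y=m^{-1}D_x$ and $D_\tau=D_t+fD_x$ commute. In the variables
$$A=-(u+u_x)e^{-x},\qquad B=(u-u_x)e^{x},$$
equation \eqref{feq} becomes
\begin{equation}\label{sys}
D_yA=e^{-x},\qquad D_yB=e^{x},\qquad D_\tau x=\Phi(A,B):=f(-AB).
\end{equation}
The functions $y$, $\tau$, $x_j=D_y^jx$, $A_j=D_\tau^jA$, $B_j=D_\tau^jB$ $(j\ge0)$ are coordinates, related triangularly to the usual ones. For example $x_1=1/m$. Letter subscripts now denote partial derivatives in these coordinates, and local functions may depend on $y$. A ZCR takes the form
\begin{equation}\label{zcr}
\omega=U\,dy+V\,d\tau,\qquad D_yV-D_\tau U+[U,V]=0 .
\end{equation}

Choose $R(A,B)$ with $R_A=\Phi$. From $D_yA_1=-\Phi e^{-x}$ and $D_yB_1=\Phi e^x$ one checks that $\omega_i=U_i\,dy+V_i\,d\tau$ are conservation laws, where
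$$U_1=Ae^x,\quad V_1=BA_1-F(Q),\qquad U_2=Re^x,\quad V_2=(R+A_1)B_1 .$$
For $f=Q^n$, $n\ne-1$, the densities of $\omega_0,\omega_1,\omega_2$ with respect to $dx$ are equivalent to multiples of $m$, $u^2+u_x^2$ and $uQ^nm$. These are the momentum, the $H^1$ energy and the Hamiltonian of \cite{AR}.

\begin{theorem}\label{main}
Let $f''\not\equiv0$. Near every point at which $m\neq0$, every ZCR of \eqref{feq} is gauge equivalent to
$$K_0\,\omega_0+K_1\,\omega_1+K_2\,\omega_2 ,$$
where $K_0,K_1,K_2\in\mathfrak g$ commute with one another and do not depend on $x$, $t$, $u$ or its derivatives. If the ZCR and the gauge transformation are allowed to depend on $y$, the same holds with $K_0=0$.
\end{theorem}

For a covering the statement is also local in $s$.

\begin{corollary}\label{cor}
Let $f''\not\equiv0$, for instance $f=Q^n$ with real $n\ne0,1$. Locally, where $m\neq0$:
\begin{enumerate}
\item[(a)] every matrix Lax pair is gauge equivalent to an abelian one;
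\item[(b)] every conservation law is equivalent to a linear combination of $\omega_0,\omega_1,\omega_2$;
\item[(c)] the pseudopotentials of any covering of finite rank are functions of the jet variables, the potentials of $\omega_0,\omega_1,\omega_2$, and constants of integration.
\end{enumerate}
\end{corollary}

Parts (a) and (b) are special cases of the theorem. For (c), the normal form is integrated by composing the commuting flows of the $K_i$. A covering of a covering is a covering, so (c) also applies to Lax pairs whose coefficients involve pseudopotentials.

The hypothesis cannot be dropped. A non-constant affine $f$ reduces to $f=Q$ by a Galilean transformation and a scaling of $t$. For $f=Q$ the Lax pair of MCH \cite{Schiff,Qiao} can be written as
\begin{equation}\label{lax}
U=\lambda\begin{pmatrix}0&e^x\\ e^{-x}&0\end{pmatrix},\qquad
V=\frac12\begin{pmatrix}AB+\frac1{2\lambda^2}&B/\lambda\\ -A/\lambda&-AB-\frac1{2\lambda^2}\end{pmatrix}.
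\end{equation}
We shall see in Section 2.3 that it is not equivalent to an abelian ZCR.

From now on $f''\not\equiv0$. In Sections 2.2--2.5 hypotheses are made on an open set, and conclusions are asserted on a smaller non-empty open set. We may therefore assume that ranks are constant and that a non-zero function has no zeros. Section 2.6 removes this genericity.

\subsection{Kernels and images of the total derivatives}

The function $\partial_A^i\partial_B^j\Phi$ is an eigenfunction of $B\partial_B-A\partial_A$ with eigenvalue $i-j$, which we call its \emph{weight}. Non-zero functions of different weights are linearly independent. In particular,
\begin{equation}\label{indep}
1,\ \Phi,\ \Phi_A,\ \Phi_B,\ \Phi_{AA},\ \Phi_{BB}\quad\text{are linearly independent.}
\end{equation}
We treat the two families of coordinates together.

\medskip
\noindent\textbf{Case 1:} $w_j=x_j$, $\ D=D_\tau$, $\ D'=D_y$, $\ \sigma=y$.

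\noindent\textbf{Case 2:} $w_j=(A_j,B_j)^T$, $\ D=D_y$, $\ D'=D_\tau$, $\ \sigma=\tau$.
\medskip

In both cases $D'w_j=w_{j+1}$, $D\sigma=0$, and $Dw_k$ does not involve $w_j$ for $j\geq k$. The letter $\cL$ denotes a linear differential operator in $D'$ whose coefficients are functions of $\sigma$. Such operators preserve the image $\im D$ of $D$ on local functions.

Put $\Lambda_{ki}=\partial(Dw_k)/\partial w_i$ and $\kappa=D_y\Phi=e^{-x}\Phi_A+e^x\Phi_B$. Differentiating \eqref{sys} shows that $\Lambda=\Lambda_{k,k-1}$ does not depend on $k$. In Case 1 it gives
\begin{equation}\label{L1}
\begin{gathered}
\Lambda=\ell:=e^x\Phi_B-e^{-x}\Phi_A,\qquad \Lambda_{k,k-2}=(k-1)D_y\ell+\psi,\\
\psi:=e^{2x}\Phi_{BB}-e^{-2x}\Phi_{AA},\qquad D_y\ell=\psi+D_\tau(x_1^2/2),\qquad \ell_x=\kappa=D_\tau x_1 .
\end{gathered}
\end{equation}
In Case 2, with $\rho_0=-e^{-x}\Phi_A$, $\rho_-=-e^{-x}\Phi_B$ and $\rho_+=e^x\Phi_A$, it gives
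\begin{equation}\label{L2}
\Lambda=\begin{pmatrix}\rho_0&\rho_-\\ \rho_+&\rho_0+\kappa\end{pmatrix},\qquad
(\Lambda_{k,k-2})_{21}=(k-1)D_\tau\rho_++\Phi\rho_+ .
\end{equation}

Say that a function has \emph{order $k$} if it depends only on $y,\tau,x,A,B,w_1,\dots,w_k$. If $Dg$ has order $k$, then $g$ depends only on $y$, $\tau$ and the $w_j$, since the highest variable of the other family in $g$ would produce the next one in $Dg$. For $g=g(y,\tau,w_0,\dots,w_j)$ we have
\begin{equation}\label{comm}
\partial_{w_j}Dg=D\,\partial_{w_j}g,\qquad
\partial_{w_{j-1}}Dg=D\,\partial_{w_{j-1}}g+(\partial_{w_j}g)\Lambda .
\end{equation}

Call $h$ \emph{simple} if $h=D\big(a(\sigma)w_1+g(y,\tau,w_0)\big)$. In Case 1 this means $h=a\kappa+g_\tau+\Phi g_x$. In Case 2, where $a=(a_1,a_2)$ is a row, it implies $h=h_0+h_-e^{-x}+h_+e^x$, with coefficients free of $x$ and
$$\operatorname{curl}h:=\partial_Ah_+-\partial_Bh_-=a_2\Phi_A+a_1\Phi_B .$$
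It follows that
\begin{equation}\label{N}
\text{if every component of } b(\sigma)\Lambda \text{ is simple, then } b=0 .
\end{equation}
In Case 1, comparison of the coefficients of $\Phi_A$ and $\Phi_B$ gives $b=a=-b$. In Case 2 the two curls are $b_2\Phi_{AA}+b_1\Phi_{AB}$ and $b_2\Phi_{AB}+b_1\Phi_{BB}$, and the terms of weight $\pm2$ must vanish.

\begin{lemma}\label{ker}
(a) If $Dg=0$, then $g=g(\sigma)$.
(b) A function of order $0$ in $\im D$ is simple.
(c) If $h\in\im D$ has order $k$, then $\partial_{w_k}h-b(\sigma)\Lambda\in\im D$ for some $b$.
\end{lemma}

\begin{proof}
Let $k\le\infty$ be the least order of a counterexample to (a), on any open set. By \eqref{sys}, $k\ge1$.

We first show by induction on $j<k$ that, if $g$ has order $j$ and $Dg$ has order $0$, then $Dg$ is simple. This is clear for $j=0$. For $j\ge1$, \eqref{comm} shows that $b=\partial_{w_j}g$ is annihilated by $D$, so $b=b(\sigma)$. This settles $j=1$. For $j\ge2$ we get $D\partial_{w_{j-1}}g=-b\Lambda$, and $\partial_{w_{j-1}}g$ has order $j-1$. So $b\Lambda$ is simple, $b=0$ by \eqref{N}, and $g$ has lower order.

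Suppose that $k<\infty$, and let $I$ be a counterexample of order $k$. In Case 1 solve $I=\mathrm{const}$ for $x_k=G$. Since $Dx_k$ is free of $x_k$, we get $D(x_k-G)=0$. In Case 2 do the same with $A_k$ if some counterexample is free of $B_k$. Otherwise solve for $B_k=G$. Then $\partial G/\partial A_k$ is annihilated by $D$ and is free of $B_k$, so it is a function of $\sigma$. In every case we obtain $D(b(\sigma)w_k+g)=0$, with $b\ne0$ and $g$ of order $k-1$. Hence $b\Lambda=-D\partial_{w_{k-1}}g$ is simple, contrary to \eqref{N}. This proves (a) and (b).

For (c) let $h=Dg$ with $g$ of order $j\geq k+1$. Then $b=\partial_{w_j}g$ is a function of $\sigma$. If $j\ge k+2$, then $b\Lambda\in\im D$, so $b=0$. Thus we may take $j=k+1$, and \eqref{comm} gives the claim.
\end{proof}

\begin{lemma}\label{obs}
In Case 1, if $\cL$ is monic and $\cL\big(a(y)\psi+b(y)\ell\big)\in\im D$, then $a=0$. In Case 2, if $\cL_+\rho_++\cL_-\rho_-+\cL_0\rho_0\in\im D$, then $\cL_+=\cL_-=0$.
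\end{lemma}

\begin{proof}
\textbf{Case 1.} Let $\cL$ have order $k$. By \eqref{L1} the given function is congruent modulo $\im D$ to $\cL_1\psi+b_1(y)\ell$, where $\cL_1=aD_y^k+\cdots$. The derivative of the latter in $x_k$ is $a\psi_x$, plus $b_1\kappa$ if $k=0$. By Lemma \ref{ker}(c) and (b), for fixed $y,\tau,x$ the function $a\psi_x$ lies in the span of $1,\Phi,\Phi_A,\Phi_B$. By \eqref{indep}, $a=0$.

\textbf{Case 2.} The field $\partial_x+\sum_j(B_j\partial_{B_j}-A_j\partial_{A_j})$ commutes with $D_y$ and $D_\tau$. It has the eigenvalues $2,-2,0$ on the three summands, so each summand lies in $\im D$. Suppose that $\cL_+=aD_\tau^k+\cdots$ with $a\ne0$. By Lemma \ref{ker}, the components of $ae^x(\Phi_{AA},\Phi_{AB})-b\Lambda$ are simple for some $b$. Take curls and retain the terms of odd weight. This shows that $\Phi_{AAA}=0$ and that $\Phi_{AAB}$ is a multiple of $\Phi_A$. The first condition gives $\Phi=\phi_0+\phi_1AB+\phi_2A^2B^2$, with $\phi_2\ne0$. But then $\Phi_{AAB}=4\phi_2B$ is not a multiple of $\Phi_A=\phi_1B+2\phi_2AB^2$. So $\cL_+=0$. The symmetry $(x,A,B,\tau)\mapsto(-x,B,A,-\tau)$ gives $\cL_-=0$.
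\end{proof}

\subsection{The connection of a covering}

Fix a ZCR \eqref{zcr}. By a \emph{field} we mean a $\mathfrak g$-valued local function. The operators $\nabla_y=D_y+[U,\cdot\,]$ and $\nabla_\tau=D_\tau+[V,\cdot\,]$ commute. For a covering, $\tilde D_y=D_y+U$ and $\tilde D_\tau=D_\tau+V$ act on functions of the jet variables and $s$. We write $\nabla,\nabla',\tilde D,\tilde D'$ for the operators corresponding to $D,D'$.

Let $\delta$ be the vertical differential, that is, the differential in the variables $x_j,A_j,B_j$. It commutes with $D_y$ and $D_\tau$. Put $\xi_j=\delta x_j$ and $\zeta_j=(\delta A_j,\delta B_j)^T$, regarded as contact forms. Then $D_y\xi_j=\xi_{j+1}$ and $D_\tau\zeta_j=\zeta_{j+1}$. The form $D_\tau\xi_k$ involves only $\zeta_0$ and the $\xi_i$ with $i<k$. The form $D_y\zeta_k$ involves only $\xi_0$ and the $\zeta_i$ with $i<k$. Looking at the highest $\xi_j$ and $\zeta_j$ in a vertical one-form $\eta$, we see that
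\begin{equation}\label{uniq}
\nabla_y\eta\equiv0\ (\mathrm{mod}\ \xi_0)\quad\text{and}\quad\nabla_\tau\eta\equiv0\ (\mathrm{mod}\ \zeta_0)\quad\Longrightarrow\quad\eta=0 .
\end{equation}

For a $\mathfrak g$-valued vertical one-form $\Gamma$, the connection $\cA=\omega+\Gamma$ involves finitely many coordinates. Its curvature is
\begin{gather*}
\mathcal F=dy\wedge\mu+d\tau\wedge\nu+\Omega,\\
\mu=\nabla_y\Gamma-\delta U,\qquad \nu=\nabla_\tau\Gamma-\delta V,\qquad \Omega=\delta\Gamma+\tfrac12[\Gamma,\Gamma].
\end{gather*}
With $\delta^\Gamma=\delta+[\Gamma,\cdot\,]$, the Bianchi identity gives
\begin{equation}\label{bianchi}
\nabla_y\nu=\nabla_\tau\mu,\qquad \nabla_y\Omega=\delta^\Gamma\mu,\qquad \nabla_\tau\Omega=\delta^\Gamma\nu .
\end{equation}

\emph{There is a unique $\Gamma$ such that $\mu\equiv0\pmod{\xi_0}$ and $\nu\equiv0\pmod{\zeta_0}$.} To construct it, start from $\Gamma=0$. By adding multiples of $\xi_{j-1}$ to $\Gamma$, remove from $\mu$ the $\xi_j$ with $j\geq1$, in descending order. Then remove the $\zeta_j$ with $j\ge1$ from $\nu$ in the same way. The first identity in \eqref{bianchi} now shows that $\nu$ contains no $\xi_j$ and $\mu$ no $\zeta_j$. Uniqueness follows from \eqref{uniq}.

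We always use this $\Gamma$. It is defined wherever $\omega$ is, and it is independent of $y$ if $\omega$ is. By uniqueness, $\cA$ transforms as a connection under gauge transformations. By \eqref{bianchi},
\begin{equation}\label{Om}
\nabla_y\Omega\equiv0\pmod{\xi_0},\qquad\nabla_\tau\Omega\equiv0\pmod{\zeta_0}.
\end{equation}

For $\omega_1$ and $\omega_2$ one checks that $\Gamma_1=B\,\delta A$ and $\Gamma_2=(R+A_1)\delta B+B_1\delta A$. Hence
$$\Omega_1=-\delta A\wedge\delta B,\qquad
\Omega_2=\Phi\,\delta A\wedge\delta B-\delta A\wedge\delta B_1-\delta B\wedge\delta A_1 .$$
Put $\cA_i=\omega_i+\Gamma_i$. For \eqref{lax} we have $\Gamma=0$, and the curvature components $-U_x$ and $-V_A$ do not commute. So \eqref{lax} is not equivalent to an abelian ZCR.

Suppose that a field $z$ satisfies $\nabla_yz=\nabla_\tau z=0$. Then $\eta=\delta^\Gamma z$ satisfies $\nabla_y\eta=[\mu,z]$ and $\nabla_\tau\eta=[\nu,z]$, so $\eta=0$ by \eqref{uniq}. Thus $z$ is \emph{parallel} for $\cA$, and it commutes with $\mathcal F$. In the same way, a function annihilated by $\tilde D_y$ and $\tilde D_\tau$ is parallel.

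Call a covering \emph{irreducible} if the horizontal vector fields of $\cA$ and their iterated brackets span every tangent space. By the Chow--Rashevskii theorem, any two points of a connected open set are then joined by horizontal flows. So parallel functions are constant, and a parallel field that vanishes at one point vanishes identically. In particular, a basis of the parallel fields is pointwise independent.

Commuting independent parallel fields can be rectified to $\partial_{s^1},\dots,\partial_{s^k}$. Then $U,V,\Gamma$ do not depend on $s^1,\dots,s^k$, and their remaining components define the \emph{quotient covering}. The quotient of an irreducible covering is irreducible, and its curvature is the projection of $\mathcal F$.

\begin{lemma}\label{desc}
On an irreducible covering the following hold in both cases.
\begin{enumerate}
\item[(a)] If $\tilde Dg=0$, then $g=g(\sigma)$.
\item[(b)] If $\tilde Dg=h$ and $h$ is free of $s$, then $\cL h\in\im D$ for some monic $\cL$.
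\item[(c)] If $\nabla z=0$, then $z=\sum a^i(\sigma)z_i$, where $z_i$ is a basis of the parallel fields.
\item[(d)] If $\nabla z=\sum h^iz_i$ and the $h^i$ are free of $s$, then for each $i$ there is a monic $\cL$ with $\cL h^i\in\im D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde Dg=h$ with $h$ free of $s$, and put $g_j=(\tilde D')^jg$, $h_j=(D')^jh$. The rank is finite. So there is $k\geq0$ such that $g_0,\dots,g_{k-1}$ are independent as functions of $s$, while $g_k=G$ is a function of them and of the jet variables. Applying $\tilde D$ gives the identity
\begin{equation}\label{G}
DG+\sum_{j<k}h_j\,\partial G/\partial g_j=h_k,
\end{equation}
where $D$ acts with the $g_j$ held fixed.

If $h=0$, Lemma \ref{ker}(a) gives $G=G(\sigma,g_0,\dots,g_{k-1})$. The first integrals of the ordinary differential equation $g^{(k)}=G$ are then parallel functions, hence constants. This forces $k=0$ and proves (a).

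In general, differentiating \eqref{G} in $g_j$ shows that $\tilde D(\partial G/\partial g_j)=0$. By (a), $G=\sum a_j(\sigma)g_j+G_0$, where $G_0$ is free of $s$. Hence $h_k-\sum a_jh_j=DG_0$, which is (b). This is the argument of Ostrowski's theorem on primitives.

For (c) take the first linear relation $(\nabla')^kz=\sum_{j<k}a_j(\nabla')^jz$ with functions $a_j$ on the covering. Applying $\nabla$ gives $\tilde Da_j=0$, so $a_j=a_j(\sigma)$. Solving a linear ordinary differential system in $\sigma$ replaces $z,\dots,(\nabla')^{k-1}z$ by a basis that is annihilated by both $\nabla$ and $\nabla'$.

For (d) take the first such relation modulo the $z_i$,
$$(\nabla')^kz=\sum_{j<k}a_j(\nabla')^jz+\sum_i g^iz_i .$$
Applying $\nabla$ gives $a_j=a_j(\sigma)$ and $\tilde Dg^i=\big((D')^k-\sum a_j(D')^j\big)h^i$. Now use (b).
\end{proof}

\subsection{The vertical curvature}

\begin{proposition}\label{vert}
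On an irreducible covering,
\begin{equation}\label{form}
\Omega=c\,\xi_0\wedge\xi_1+p\,\Omega_1+q\,\Omega_2,\qquad \nabla_\tau c=\nabla_yp=\nabla_yq=0 .
\end{equation}
\end{proposition}

\begin{proof}
The form $\Omega$ has no terms $\xi_i\wedge\zeta_j$. Indeed, one with the largest $i$ would leave an uncancelled term $\xi_{i+1}\wedge\zeta_j$ in $\nabla_y\Omega$. So $\Omega$ is the sum of two parts, one for each case, of the form
$$\tfrac12\sum_{i,j}\delta w_i^T\wedge C_{ij}\,\delta w_j,\qquad C_{ji}=-C_{ij}^T .$$
The entries of the matrices $C_{ij}$ are fields. Conditions \eqref{Om} give
\begin{align}
\nabla'C_{ij}+C_{i-1,j}+C_{i,j-1}&=0\qquad(i,j\ge1),\label{c1}\\
\nabla C_{ij}+\sum_{k>i}\Lambda_{ki}^TC_{kj}+\sum_{k>j}C_{ik}\Lambda_{kj}&=0\qquad(i,j\ge0).\label{c2}
\end{align}
Suppose that the part in question is non-zero, and let $r$ be the largest value of $i+j$ with $C_{ij}\ne0$. By \eqref{c1}, $C_{i,r-i}=(-1)^iC$ with $C\neq0$, and therefore $C^T=(-1)^{r+1}C$. Equation \eqref{c2} gives $\nabla C=0$ and, for $r\ge1$ and $r\geq2$ respectively,
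\begin{gather}
\nabla C_{i,r-1-i}=(-1)^i(\Lambda^TC-C\Lambda),\label{c3}\\
-\nabla C_{0,r-2}=\Lambda^TC_{1,r-2}+C_{0,r-1}\Lambda+\Lambda_{20}^TC+C\Lambda_{r,r-2}.\label{c4}
\end{gather}

\textbf{Case 1.} Here $C$ is $1\times1$, so $r$ is odd and the right side of \eqref{c3} vanishes. If $r\ge3$, then \eqref{c4} and \eqref{L1} give
$$(r+2)\psi\,C+\ell\,C'\in\im\nabla,\qquad\text{where }\nabla C'=0 .$$
By Lemma \ref{desc}(c), (d) and Lemma \ref{obs}, $C=0$, a contradiction. So $r=1$, and this part is $c\,\xi_0\wedge\xi_1$.

\textbf{Case 2.} Put $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. If $r=0$, then $C$ is a multiple of $J$ and this part is $p\,\Omega_1$. Let $r\ge1$ and $C=(c_{ab})$. The entries $(1,1)$ and $(1,2)$ of $\Lambda^TC-C\Lambda$ are
$$(c_{21}-c_{12})\rho_+\qquad\text{and}\qquad c_{22}\rho_+-c_{11}\rho_--\nabla(c_{12}\Phi).$$
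Both lie in $\im\nabla$ by \eqref{c3}. Lemmas \ref{desc} and \ref{obs} give $C=bS$, where $\nabla b=0$. So $r$ is odd, $\Lambda^TC-C\Lambda=-b\kappa J$, and
$$C_{i,r-1-i}=-(-1)^ib\,\Phi J+C_i',\qquad \nabla C_i'=0 .$$
If $r\ge3$, take the entry $(1,1)$ of \eqref{c4}. The terms with $J$ contribute $-2b\Phi\rho_+$. By \eqref{L2}, the last two terms contribute $b(rD_\tau\rho_++2\Phi\rho_+)$. Hence
$$r\,b\,D_\tau\rho_++b'\rho_++b''\rho_0\in\im\nabla,\qquad\text{where }\nabla b'=\nabla b''=0 .$$
The same lemmas give $b=0$, a contradiction. So $r=1$, and this part is $p\,\Omega_1-b\,\Omega_2$ with $\nabla p=0$.
\end{proof}

\subsection{Coverings of low order}

\begin{lemma}\label{abel}
Let $\omega$ be a scalar conservation law with $\Omega=c(y)\,\xi_0\wedge\xi_1+p(\tau)\Omega_1+q(\tau)\Omega_2$. Then $c=0$, the functions $p,q$ are constant, and $\omega-p\,\omega_1-q\,\omega_2$ is exact.
\end{lemma}

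\begin{proof}
Here $\Omega=\delta\Gamma$. By the Poincar\'e lemma for $\delta$, after adding an exact form to $\omega$ we have $\Gamma=-cx_1\xi_0+p\Gamma_1+q\Gamma_2$. The relations $\delta U\equiv D_y\Gamma\pmod{\xi_0}$ and $\delta V\equiv D_\tau\Gamma\pmod{\zeta_0}$ give
\begin{align*}
U&=-\tfrac12cx_1^2+pU_1+qU_2+\hat U(y,\tau,x),\\
V&=-c\ell+pV_1+qV_2+\hat V(y,\tau,A,B).
\end{align*}
By \eqref{L1}, the equation $D_yV=D_\tau U$ becomes
\begin{equation}\label{ab}
\hat V_y+e^{-x}\hat V_A+e^x\hat V_B-\hat U_\tau-\Phi\hat U_x=c\psi+c_y\ell+e^x(p_\tau A+q_\tau R).
\end{equation}
Apply $\partial_x^3-\partial_x$ and put $\Theta=\hat U_{xxx}-\hat U_x$. We obtain $\Theta_\tau+\Phi\Theta_x+3c\psi_x=0$. By \eqref{indep}, $c=0$ and $\Theta=\Theta(y)$. So
$$\hat U=U_*+e^xU_++e^{-x}U_--x\Theta,$$
with coefficients depending on $y,\tau$. The terms in $e^{\pm x}$ of \eqref{ab} now give
$$\hat V_B=U_{+,\tau}+\Phi U_++p_\tau A+q_\tau R,\qquad \hat V_A=U_{-,\tau}-\Phi U_- .$$
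Cross-differentiation yields $p_\tau+q_\tau\Phi+U_+\Phi_A+U_-\Phi_B=0$. Hence $p_\tau=q_\tau=U_\pm=0$ and $\hat V=\hat V(y,\tau)$. What remains of \eqref{ab} is $\hat V_y-U_{*,\tau}+\Phi\Theta=0$. Thus $\Theta=0$, and $\hat U\,dy+\hat V\,d\tau$ is exact.
\end{proof}

\begin{proposition}\label{zero}
An irreducible covering with $\Omega=0$ has rank $0$.
\end{proposition}

\begin{proof}
Take a counterexample of least rank $N\ge1$. Suppose that it has a non-zero parallel field on some open set. The quotient by this field has rank $0$ by minimality. So the covering is given by a scalar conservation law with $\Omega=0$. This law is exact by Lemma \ref{abel}, which contradicts irreducibility. Hence, by Lemma \ref{desc}(c),
\begin{equation}\label{noflat}
\text{no non-zero field is annihilated by $\nabla_y$ or by $\nabla_\tau$, on any open set.}
\end{equation}

\emph{Step 1: normal form.} Since $\Omega=0$, there is a gauge in which $\Gamma=0$. Then $U=U(y,\tau,x)$ and $V=V(y,\tau,A,B)$, where we suppress $s$. Equation \eqref{zcr} reads
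$$V_y+e^{-x}V_A+e^xV_B-U_\tau-\Phi U_x+[U,V]=0 .$$
Applying $\partial_x^3-\partial_x$ gives $\nabla_\tau(U_{xxx}-U_x)=0$. So $U=U_*+e^xU_++e^{-x}U_-$ by \eqref{noflat}. A gauge transformation depending on $y,\tau$ makes $U_*=0$. With $T_+=\partial_B+[U_+,\cdot\,]$ and $T_-=\partial_A+[U_-,\cdot\,]$, the equation splits into
\begin{equation}\label{split}
V_y=0,\qquad T_\pm V=U_{\pm,\tau}\pm\Phi U_\pm .
\end{equation}
Differentiating in $y$ gives $\nabla_\tau(e^{\pm x}U_{\pm,y})=0$, so $U_\pm=U_\pm(\tau)$. We work on a product domain from now on.

Call $h(A,B)$ \emph{admissible} if there is a field $v_h(\tau,A,B)$ such that
\begin{equation}\label{adm}
T_+v_h=hU_+,\qquad T_-v_h=-hU_- .
\end{equation}
On such fields $\nabla_y=e^xT_++e^{-x}T_-$, so $v_h$ is unique by \eqref{noflat}. The admissible functions form a vector space closed under $\partial_A$ and $\partial_B$, and $h\mapsto v_h$ is linear and commutes with these derivatives. By \eqref{split}, $\Phi_A$ and $\Phi_B$ are admissible. Put $E=[U_+,U_-]$. Since $[T_+,T_-]=[E,\cdot\,]$, equation \eqref{adm} implies
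\begin{equation}\label{E}
[E,v_h]=-h_AU_+-h_BU_- .
\end{equation}

\emph{Step 2: the restrictions of the admissible functions to a segment of a line $B=B^0\neq0$ span a finite-dimensional space.}

Suppose that $E=0$ on an open set. Taking $h=\Phi_A,\Phi_B$ in \eqref{E} and comparing weights gives $U_\pm=0$ there. Then $\cA=V(\tau)\,d\tau$ is flat, which contradicts irreducibility. If the $1$-jets in $s$ of $U_+$ and $U_-$ were dependent everywhere, then on some open set either $U_-=0$ or $U_+$ would be a multiple of $U_-$ by a function of $\tau$. In both cases $E=0$. We may therefore fix $\tau$ and a point $s^0$ at which these $1$-jets are independent.

Fix $A^0$, and let $s(A)$ be the integral curve of $U_-$ with $s(A^0)=s^0$. For admissible $h$ put
$$g(A)=\int_{A^0}^Ah(A',B^0)\,dA',\qquad Z(A)=v_h(A,B^0)+g(A)U_- .$$
By \eqref{adm}, $\partial_AZ+[U_-,Z]=0$, so $Z(A)$ is transported by the flow of $U_-$. The functions $h$ for which the $2$-jet of $Z(A^0)$ vanishes at $s^0$ form a subspace of finite codimension. For these $h$ the $2$-jet of $Z(A)$ vanishes at $s(A)$. Hence so does the $1$-jet of
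$$[E,Z(A)]=-g''U_+-h_BU_-+g\,[E,U_-].$$
Apply a linear functional on $1$-jets at $s(A)$, smooth in $A$, which equals $1$ on $U_+$ and $0$ on $U_-$. We get $g''=\theta(A)g$, where $\theta$ does not depend on $h$. This proves the claim.

\emph{Step 3: contradiction.} The functions
$$\partial_A^i\Phi=(-B)^if^{(i)}(-AB),\qquad\partial_B^j\Phi=(-A)^jf^{(j)}(-AB)\qquad(i,j\geq1)$$
are admissible. By Step 2 the first family shows that $f$ is an exponential polynomial. If a non-zero exponent occurred, the second family would have unbounded degree in $A$. So $f$ is a polynomial, of degree $d\ge2$.

Then $\partial_B^d\Phi$ is a non-zero multiple of $A^d$. Hence $1,a,a^2$ are admissible, where $a=A-A^0$. For $k=0,1,2$ let $L_k(\tau)$ be the value of $v_{a^k}$ at $a=0$. By \eqref{adm},
\begin{equation}\label{L}
[U_\pm,L_0]=\pm U_\pm,\qquad [U_+,L_k]=0,\quad[U_-,L_k]=-kL_{k-1}\quad(k\ge1).
\end{equation}
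We extend this sequence, which generates a copy of part of the Witt algebra. If \eqref{L} holds up to $k$, then $[L_0,L_j]=-jL_j$ for $j\le k$. Indeed, by induction on $j$ the field $[L_0,L_j]+jL_j$ commutes with $U_\pm$, so it vanishes by \eqref{noflat}. Let $\gamma_1=0$ and $\gamma_k=k(1+\gamma_{k-1})/(k+1)$, and define
$$L_{k+1}=-\gamma_k^{-1}[L_1,L_k]\qquad(k\ge2).$$
Then $[U_+,L_{k+1}]=0$ and
$$[U_-,[L_1,L_k]]=-[L_0,L_k]-k[L_1,L_{k-1}]=k(1+\gamma_{k-1})L_k=(k+1)\gamma_kL_k .$$
So \eqref{L} holds for all $k$. Consequently $\sum_j\binom kj a^{k-j}L_j$ satisfies \eqref{adm} with $h=a^k$. Every polynomial in $A$ is therefore admissible, which contradicts Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Consider first an irreducible covering. By Proposition \ref{vert} and Lemma \ref{desc}(c), the coefficients $c(y),p(\tau),q(\tau)$ in \eqref{form} take values in the space of parallel fields. Parallel fields commute with $\Omega$, so these values span an abelian algebra. The quotient by this algebra has $\Omega=0$, and hence has rank $0$ by Proposition \ref{zero}. Thus in a suitable gauge $\omega=\sum\omega^i\partial_{s^i}$, where the $\omega^i$ are scalar conservation laws. Lemma \ref{abel} applies to each of them. We conclude that, on some open subset,
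\begin{equation}\label{curv}
\mathcal F=K_1\,d\cA_1+K_2\,d\cA_2,\qquad K_1,K_2\text{ are parallel},\qquad[K_1,K_2]=0 .
\end{equation}

The forms $\Omega_1,\Omega_2$ are pointwise independent, so $K_1,K_2$ are fixed combinations of the coefficients of $\Omega$. These combinations define smooth fields wherever $\omega$ is defined, and \eqref{curv} is a set of gauge-invariant identities between smooth functions. The argument above applies on every open subset. So \eqref{curv} holds on a dense set, and hence everywhere.

For an arbitrary covering, the horizontal fields generate an involutive distribution whose rank is locally constant on a dense open set. There, by the Frobenius theorem, the covering is foliated by irreducible coverings. The fields $U,V$ and the coefficients of $\Gamma$ and $\mathcal F$ are tangent to the leaves. So \eqref{curv} holds on each leaf and, by continuity, everywhere. For a matrix ZCR we apply this to the associated linear covering, and obtain \eqref{curv} in $\mathfrak g$.

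By \eqref{curv}, the connection $\cA'=\cA-K_1\cA_1-K_2\cA_2$ is flat, and $K_1,K_2$ are parallel for it. Near any point there is a gauge in which $\cA'=0$. In this gauge $K_1,K_2$ are constant and $\omega=K_1\omega_1+K_2\omega_2$. This proves the last assertion of the theorem.

If $\omega$ is independent of $y$, so are $K_1$, $K_2$ and the coefficients of $\cA'$. Write $\cA'=K_0\,dy+\cA''$, where $\cA''$ involves only $d\tau,dx_j,dA_j,dB_j$. Then $\cA''$ is flat and $K_0$ is parallel for it. A gauge transformation independent of $y$ makes $\cA''=0$, and $K_0$ becomes constant. The condition $dK_i+[K_0,K_i]\,dy=0$ shows that $K_1,K_2$ are constant and commute with $K_0$. Hence $\omega=K_0\omega_0+K_1\omega_1+K_2\omega_2$. \hfill$\square$

\section{Painlev\'e Property}

An ordinary differential equation has the Painlev\'e Property if its solutions have no movable branch points. The algorithm of Ablowitz, Ramani and Segur \cite{ARS} examines in turn the leading orders, the resonances and the compatibility conditions. It supplies necessary conditions only, and every type of singularity has to be examined. For equations of Camassa--Holm type the test is usually made after a reciprocal transformation. The travelling waves of MCH then become elliptic \cite{BHSS}.

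\subsection{Painlev\'e Test}

Let $n\ge1$ be an integer and let $c\neq0$ be the wave speed. The travelling-wave equation is
\begin{equation}\label{ode}
\big((Q^n-c)(P-P'')\big)'=0,\qquad Q=P^2-P'^2 .
\end{equation}
In \cite{KDSL} the test is applied to $v=1/P$, with $v\sim a(r-r_0)^{-1}$ and resonances $-1,0,1$. This balance describes a simple zero of $P$. In general that is an ordinary point of \eqref{ode}, and the three free constants reflect the Cauchy data. The following elementary computation locates the actual singularities.

\begin{proposition}
For every $n\ge1$, equation \eqref{ode} has solutions with movable branch points. In the reciprocal variable $z$, defined by $dz=m\,dr$, the solutions with $(Q^n-c)m\neq0$ and non-constant $Q$ are meromorphic if $n=1$ and branched if $n\ge2$.
\end{proposition}

\begin{proof}
Let $(Q^n-c)m=k\ne0$. By \eqref{lin}, the non-constant solutions are given by
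$$P=G(Q):=\frac1{2k}\Big(\frac{Q^{n+1}}{n+1}-cQ\Big)+k',\qquad dr=\frac{G'(Q)\,dQ}{\sqrt{G(Q)^2-Q}} ,$$
with a constant $k'$. Choose $Q_0$ with $Q_0^n=c$, and $k'$ with $G(Q_0)^2\ne Q_0$. Since $Q_0$ is a simple zero of $G'$, we have $r-r_0\sim\mathrm{const}\,(Q-Q_0)^2$. So $Q=P^2-P'^2$ is two-valued near $r_0$, and neither $P$ nor $1/P$ is single-valued.

In the variable $z$ we have $(dQ/dz)^2=4(G(Q)^2-Q)$, a polynomial of degree $2n+2$. For $n=1$ the solutions are elliptic functions or their degenerations. For any $n$, integration near $Q=\infty$ gives $z-z_0\sim\mathrm{const}\,Q^{-n}$. Hence $P\sim\mathrm{const}\,(z-z_0)^{-(n+1)/n}$, which is branched when $n\ge2$.
\end{proof}

\section{Conclusion}

The members of the GMCH family share the form of their point symmetries and the linearizable reduction \eqref{lin}, but they do not share a Lax pair. For $n\ne0,1$, and more generally for every non-affine analytic $f$, each zero-curvature representation and each covering of finite rank comes locally from the momentum, the energy and the Hamiltonian. A spectral parameter can enter only through three constant commuting coefficients. The result holds near every point with $m\ne0$. It makes no assertion about coverings of infinite rank.

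The singularities of the travelling waves agree with this classification. In the reciprocal variable, the Painlev\'e Property holds for $n=1$ and fails for every integer $n\ge2$.

\end{document}
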